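\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers

\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}

\def\K{\mathbb{K}}
\def\G{\Gamma}
\def\Tub{\operatorname{Tub}}
\def\TUB{\mathbf{Tub}}
\def\sgn{\operatorname{sgn}}
\def\val{\operatorname{val}}

\begin{document}

\title{Generators and relations for graph associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The faces of the graph associahedra of M. Carr and S. Devadoss are indexed by tubings. S. Forcey and M. Ronco described the space spanned by all tubings as a free object on the set of connected graphs, for binary products indexed by tubes and two families of relations, with the boundary map acting as a derivation.

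We give a short, self-contained proof of this theorem, modelled on the usual proof of the general associative law. It applies to every choice of signs in the products. We also correct the signs of the original preprint, and obtain the statements on the boundary map from the anticommutativity of the exterior product.
\end{abstract}
\maketitle

\section*{Introduction}

Plane rooted trees span a free non-symmetric operad (see \cite{LV}), and surjections span a free permutad, in the sense of J.-L. Loday and M. Ronco \cite{LR}. Both families index the faces of polytopes: associahedra in the first case, permutohedra in the second. M. Carr and S. Devadoss \cite{CD} attached to any connected graph $\G$ a polytope $\mathcal K\G$, whose faces are the tubings of $\G$. Paths and complete graphs give back the two previous examples.

The main theorem of S. Forcey and M. Ronco \cite[Theorem 3.1.4]{FR} extends freeness to all graphs. The space $\TUB$ spanned by the tubings carries one product for each graph and each proper tube in it. The theorem states that $\TUB$ is freely generated by the connected graphs, subject to one relation for tubes which are far apart and one for tubes which are nested. The boundary map is then described as a derivation of square zero \cite[3.1.6 and 3.1.7]{FR}.

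In \cite{FR}, a general substitution of tubings is developed first, and is used to show that the graphs generate and that the relations hold. The argument that there are no further relations is not written out. Later, V. Dotsenko, A. Keilthy and D. Lyskov \cite{DKL} developed the theory of reconnectads, which they define in several equivalent ways. B. Coron \cite[Section 3]{Co} constructed a composition of nested sets in built lattices, showed that it defines a Feynman category, and gave a presentation of that category. Up to the handling of node orders and symmetries, the sign-free theorem is a special case of these theories.

Our aim is to prove the theorem directly, with no general substitution, no normal forms and no categorical framework. We study the inverse of a product, which \emph{cuts} a tubing along one of its tubes by set difference. The relations then say that two cuts may be made in either order. If two expressions represent the same tubing, their outermost products correspond to two tubes of that tubing. Distinct tubes of a tubing are far apart or nested, so a single relation connects the two expressions, and induction does the rest.

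This induction is the textbook proof of the general associative law. The bijectivity of a cut is the description of facets in \cite[Theorem 2.9]{CD}, extended to building sets by A. Zelevinsky \cite{Ze}; we reprove it from an identity between sets of neighbours. For the boundary map we orient a tubing by ordering its tubes. This device is standard for simplicial cochains and for graph complexes (see \cite{GK}). Cellular chains of such polytopes are also treated as free differential objects by M. Markl \cite{Ma} and by M. Batanin, M. Markl and J. Obradovi\'c \cite{BMO}.

The signs need care. With those printed in the preprint \cite{FR}, one of the relations fails in characteristic different from $2$ (Remark \ref{rem:signs}). We therefore prove the presentation for products rescaled by \emph{arbitrary} non-zero scalars, each relation carrying the coefficient with which it actually holds. This includes the printed products. We then give signs for which the nested relation and both defining conditions of the boundary map hold exactly as in \cite{FR}, while the other relation carries the Koszul sign. All our references and comments concern the arXiv version of \cite{FR}.

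Section 1 fixes notation, and Section 2 studies cuts. Section 3 contains the presentation (Theorems \ref{th:sets} and \ref{th:linear}) and its differential form (Theorem \ref{th:dg}). The only external result we use is the existence of the polytope $\mathcal K\G$, and it serves only to recognize our differential as the cellular one.

\section{Preliminaries on graphs and tubings}

\subsection{Graphs}

We work over a field $\K$. Graphs are finite and simple, with a non-empty, totally ordered set of nodes. Graphs related by an order-preserving isomorphism are identified, so we may keep the names of the nodes when passing to a smaller graph.

\begin{definition}
Let $A$ be a set of nodes of $\G$. We write $\G_A$ for the graph induced on $A$, and $N_\G(A)$ for the set of nodes outside $A$ which are adjacent to a node of $A$.

The \emph{reconnected complement} $\G_A^*$ has the nodes outside $A$. Two of them are adjacent when they are joined in $\G$ by a path whose inner nodes, if any, all lie in $A$.
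\end{definition}

Take a path of $\G$ with ends outside $A$ and erase its nodes in $A$. The result is a path of $\G_A^*$, and every path of $\G_A^*$ comes in this way from a walk in $\G$. Hence $\G_A^*$ is connected when $\G$ is, and for disjoint $A$ and $B$ we have
\begin{equation}\label{eq:graphs}
(\G_A^*)_B=(\G_{A\cup B})_A^*,\qquad (\G_A^*)_B^*=\G_{A\cup B}^*.
\end{equation}

\subsection{Tubes and tubings}

From now on $\G$ is connected.

\begin{definition}
A \emph{tube} is a non-empty set $t$ of nodes such that $\G_t$ is connected. The set $t_\G$ of all nodes is the \emph{universal} tube, and the others are \emph{proper}. Two tubes are \emph{far apart} if they are disjoint and no edge joins them. They are \emph{compatible} if they are far apart or one contains the other.

A \emph{tubing} is a set of pairwise compatible tubes which includes $t_\G$. We write $\Tub(\G)$ for the set of tubings, and $T_\G:=\{t_\G\}$.
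\end{definition}

For a proper tube $t$, the graph $\G_t^*$ is obtained by deleting $t$ and joining all the nodes of $N_\G(t)$ to each other, as in \cite{CD,FR}.

\begin{lemma}\label{lem:criterion}
Two tubes $u,v$ are compatible if, and only if, one of the sets $u\cap N_\G(v)$ and $v\cap N_\G(u)$ is empty.
\end{lemma}

\begin{proof}
As $u$ is connected, it avoids $N_\G(v)$ exactly when it is contained in $v$ or far apart from $v$.
\end{proof}

\section{Cutting and gluing tubings}

\subsection{One cut}

Fix a proper tube $t$ of $\G$. For a non-empty set $w$ of nodes outside $t$, put
\[
\tilde w:=\begin{cases} w\cup t,&\text{if $w$ meets }N_\G(t),\\ w,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{lem:lift}
The map $w\mapsto\tilde w$ is a bijection from the tubes of $\G_t^*$ onto the tubes of $\G$ which are compatible with $t$ and not contained in $t$. Its inverse is $u\mapsto u\setminus t$, and both maps preserve compatibility.
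\end{lemma}

\begin{proof}
If $w$ avoids $N_\G(t)$, then $\G$ and $\G_t^*$ induce the same graph on $w$. If $w$ meets $N_\G(t)$, then $t$ is a connected set attached to $w$, and two nodes of $w$ are joined inside $w$ in $\G_t^*$ exactly when they are joined inside $w\cup t$ in $\G$. So $w$ is a tube of $\G_t^*$ if, and only if, $\tilde w$ is a tube of $\G$. The tubes of the form $\tilde w$ are precisely those which strictly contain $t$ or are far apart from it. This gives the bijection.

Next we have
\[
N_\G(\tilde w)=N_{\G_t^*}(w).
\]
Indeed, both sides are $(N_\G(w)\cup N_\G(t))\setminus(w\cup t)$ if $w$ meets $N_\G(t)$, and both are $N_\G(w)$ otherwise. This set avoids $t$, so $\tilde v\cap N_\G(\tilde w)=v\cap N_{\G_t^*}(w)$ for all tubes $v,w$ of $\G_t^*$. Now apply Lemma \ref{lem:criterion}.
\end{proof}

\begin{definition}
\emph{Cutting} a tubing $T\ni t$ along $t$ produces
\[
T|_t:=\{u\mid u\in T,\ u\subseteq t\},\qquad T_t^*:=\{u\setminus t\mid u\in T,\ u\not\subseteq t\}.
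\]
\emph{Gluing} $S\in\Tub(\G_t)$ and $W\in\Tub(\G_t^*)$ produces
\[
S\diamond_tW:=S\cup\{\tilde w\mid w\in W\}.
\]
\end{definition}

The set $S\diamond_tW$ is the one written $\gamma_{t_\G}(T_\G\circ_tS,W)$ in \cite[Definition 3.1.1]{FR}. The products of that paper are thus $\pm S\diamond_tW$. We omit the ambient graph from the notation for a product.

\begin{proposition}\label{prop:one}
Gluing is a bijection from $\Tub(\G_t)\times\Tub(\G_t^*)$ onto the set of tubings of $\G$ which contain $t$. Its inverse is cutting.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:lift}, the tubes compatible with $t$ are the tubes of $\G_t$ and the tubes $\tilde w$. Within each family, compatibility is that of $\G_t$, respectively of $\G_t^*$. A tube of the first family is compatible with every $\tilde w$, since $\tilde w$ contains $t$ or is far apart from $t$. Finally, the universal tubes of $\G_t$ and $\G_t^*$ correspond to $t$ and $t_\G$.
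\end{proof}

\subsection{Two cuts}

Let $s$ and $t$ be distinct compatible proper tubes of $\G$, named so that $t\not\subseteq s$. Then $t\setminus s$ is a proper tube of $\G_s^*$. Consider tubings $X$ of $\G_s$, $Y$ of $(\G_s^*)_{t\setminus s}$ and $Z$ of $\G_{s\cup t}^*$. The graph carrying $Y$ is $\G_t$ if $s$ and $t$ are far apart, and $(\G_t)_s^*$ if $s\subsetneq t$. By \eqref{eq:graphs}, all the products below are defined.

\begin{proposition}\label{prop:two}
We have
\begin{align}
X\diamond_s(Y\diamond_tZ)&=Y\diamond_t(X\diamond_sZ),&&\text{if $s$ and $t$ are far apart,}\tag{R1}\\
X\diamond_s(Y\diamond_{t\setminus s}Z)&=(X\diamond_sY)\diamond_tZ,&&\text{if }s\subsetneq t.\tag{R2}
\end{align}
Each tube of $X$, $Y$ or $Z$ yields the same tube of $\G$ on both sides. Every tubing which contains $s$ and $t$ is the common value of the two sides for some $X,Y,Z$.
\end{proposition}

\begin{proof}
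By Proposition \ref{prop:one}, applied twice, each side is a bijection from the triples $(X,Y,Z)$ onto the tubings $T$ which contain $s$ and $t$. Its inverse consists of two cuts. A tube contained in $s\cup t$ is contained in $s$ or in $t$. So, in either order, the two cuts send $u\in T$ to
\[
\begin{cases}
u\in X,&\text{if }u\subseteq s,\\
u\setminus s\in Y,&\text{if $u\subseteq t$ and }u\not\subseteq s,\\
u\setminus(s\cup t)\in Z,&\text{otherwise.}
\end{cases}
\]
The two inverses therefore agree, tube by tube.
\end{proof}

\section{Algebraic description of graph associahedra}

\subsection{The presentation}

We treat sets first, where no signs occur.

\begin{definition}
A \emph{monomial} on $\G$ is either a symbol $g_\G$, or a formal product $a\circ_tb$, where $t$ is a proper tube of $\G$ and $a,b$ are monomials on $\G_t$ and $\G_t^*$ respectively. Its \emph{value} is the tubing defined by
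\[
\val(g_\G):=T_\G,\qquad \val(a\circ_tb):=\val(a)\diamond_t\val(b).
\]
An \emph{elementary pair} $(p,p')$ consists of the two sides of (R1) or (R2), written with formal products and with monomials in place of $X,Y,Z$. Let $\sim$ be the smallest equivalence relation which contains the elementary pairs and is compatible with the products.
\end{definition}

\begin{theorem}\label{th:sets}
Every tubing is the value of a monomial. Two monomials on $\G$ have the same value if, and only if, they are equivalent.
\end{theorem}

\begin{proof}
We use induction on the number of nodes. The tubing $T_\G$ is the value of $g_\G$. Any other tubing $T$ contains a proper tube $t$, so $T=T|_t\diamond_tT_t^*$, and both factors are values of monomials. Equivalent monomials have the same value by Proposition \ref{prop:two}.

Conversely, suppose that $\val(m)=\val(m')=T$. If $T=T_\G$, then $m=m'=g_\G$, because the value of a product contains a proper tube. Otherwise $m=a\circ_sb$ and $m'=a'\circ_tb'$, with $s,t\in T$.

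(i) Suppose that $s=t$. By Proposition \ref{prop:one}, $\val(a)=T|_t=\val(a')$ and $\val(b)=T_t^*=\val(b')$. By induction $a\sim a'$ and $b\sim b'$, so $m\sim m'$.

(ii) Suppose that $s\neq t$, say $t\not\subseteq s$. The two tubes are compatible, as both belong to $T$. Take the tubings $X,Y,Z$ which Proposition \ref{prop:two} provides for $T$, and represent them by monomials. We get an elementary pair $(p,p')$ of value $T$, whose outermost products are $\circ_s$ and $\circ_t$ respectively. By (i), $m\sim p$ and $p'\sim m'$. Hence $m\sim m'$.
\end{proof}

\begin{definition}\label{def:scaled}
Let $\TUB:=\bigoplus_\G\K[\Tub(\G)]$, the sum being over all connected graphs. Choose any non-zero scalars $c(\G,t,S,W)$, and extend
\[
S\circ_tW:=c(\G,t,S,W)\,S\diamond_tW
\]
bilinearly to partially defined products on $\TUB$. Let $\mathbf F$ be the vector space with basis all monomials, with its formal products. Let $\pi:\mathbf F\to\TUB$ be the linear map which preserves the products and sends $g_\G$ to $T_\G$.
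\end{definition}

For each monomial $m$, the element $\pi(m)$ is a non-zero multiple of $\val(m)$. So each elementary pair satisfies $\pi(p)=\lambda_{p,p'}\,\pi(p')$ for a unique scalar $\lambda_{p,p'}\neq0$. This scalar is the coefficient with which (R1) or (R2) holds for the rescaled products, on the three tubings involved.

\begin{theorem}\label{th:linear}
The map $\pi$ is surjective, and its kernel is the ideal $I$ generated by the elements $p-\lambda_{p,p'}\,p'$. In other words, $\TUB$ is the free object on the set of connected graphs, for the products $\circ_t$, under the relations \textup{(R1)} and \textup{(R2)} taken with these coefficients.
\end{theorem}

\begin{proof}
We have $I\subseteq\ker\pi$. Being non-zero multiples of each other modulo $I$ is an equivalence relation on monomials. It is compatible with the products and contains the elementary pairs, so it contains $\sim$. Choose one monomial for each tubing. By Theorem \ref{th:sets}, these monomials span $\mathbf F/I$, and $\pi$ sends them to a basis of $\TUB$.
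\end{proof}

\begin{remark}\label{rem:signs}
In \cite[Definition 3.1.1]{FR}, the scalar $c$ is $1$ when an edge joins $t$ to a proper tube of $W$. Otherwise it is $\alpha(t,W)(-1)^{|t|}$, for a sign $\alpha(t,W)$ which is $-1$ when the least node of $t$ precedes all nodes of the proper tubes of $W$. Theorem \ref{th:linear} applies to these products, whatever convention is adopted when $W$ has no proper tube.

However, the coefficients $\lambda_{p,p'}$ are not always those stated in \cite[Proposition 3.1.3]{FR}, where (R2) has coefficient $1$. On the path with nodes $1,\dots,5$, take $s=\{1\}$, $t=\{1,2,3\}$ and
\[
X=\{\{1\}\},\qquad Y=\{\{2\},\{2,3\}\},\qquad Z=\{\{5\},\{4,5\}\}.
\]
The product $\circ_s$ has sign $+1$ on both sides of (R2), because $1$ is adjacent to $2$. The product $\circ_t$ has sign $-(-1)^3=1$, while $\circ_{t\setminus s}$ has sign $-(-1)^2=-1$. So the two sides are opposite.
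\end{remark}

\subsection{The boundary map}

We now choose scalars adapted to the differential.

\begin{notation}
Let $k(T)$ be the number of tubes of a tubing $T$. The \emph{degree} of $T$ is $\|T\|:=|t_\G|-k(T)$, and it is additive under gluing.

For disjoint sets of nodes $A_1,\dots,A_j$, let $\sgn(A_1,\dots,A_j)$ be the sign of the permutation of their union which lists $A_1$, then $A_2$, and so on, each in increasing order. For a proper tube $t$, put $\varepsilon(\G,t):=(-1)^{|t|+e}$, where $e$ counts the edges $\{i,j\}$ with $i<j$, $i\notin t$ and $j\in t$. This is the sign written $(-1)^{|t|}\sgn^\G(\sigma_t)$ in \cite{FR}.
\end{notation}

We embed $\K[\Tub(\G)]$ in the exterior algebra on the set of tubes of $\G$, by identifying each tubing $\{u_1,\dots,u_k\}$ with one of the two elements $\pm u_1\wedge\dots\wedge u_k$. We take
\[
T_\G=t_\G,\qquad \{t_\G,t\}=\varepsilon(\G,t)\,t\wedge t_\G,
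\]
and make the remaining choices arbitrarily. For a tubing $y$ of $\G_t^*$, we obtain $\tilde y$ by replacing each factor $w$ of $y$ with $\tilde w$, and we extend this map linearly.

\begin{definition}
For tubings $x$ of $\G_t$ and $y$ of $\G_t^*$, put
\[
x\circ_ty:=\sgn(t,t_\G\setminus t)\,(-1)^{|t|k(y)}\;x\wedge\tilde y.
\]
For a tubing $x$ of any graph, put
\[
\partial x:=\sum_u u\wedge x,
\]
where $u$ runs over the tubes which are not in $x$ and are compatible with all tubes of $x$.
\end{definition}

As $x\circ_ty=\pm x\diamond_ty$, these products are a case of Definition \ref{def:scaled}.

\begin{theorem}\label{th:dg}
The products and the map $\partial$ have the following properties.
\begin{enumerate}
\item The graded space $\TUB$ is freely generated by the elements $T_\G$, of degree $|t_\G|-1$, for the products $\circ_t$ of degree $0$, under the relations
\begin{align*}
x\circ_s(y\circ_tz)&=(-1)^{\|x\|\|y\|}\,y\circ_t(x\circ_sz),&&\text{for $s,t$ far apart,}\\
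x\circ_s(y\circ_{t\setminus s}z)&=(x\circ_sy)\circ_tz,&&\text{for }s\subsetneq t.
\end{align*}
\item The map $\partial$ is the unique linear map such that
\begin{gather*}
\partial T_\G=\sum_{t\neq t_\G}\varepsilon(\G,t)\,\{t_\G,t\},\\
\partial(x\circ_ty)=\partial x\circ_ty+(-1)^{\|x\|}\,x\circ_t\partial y.
\end{gather*}
\item We have $\partial^2=0$, and $\partial$ is the cellular boundary map of $\mathcal K\G$ for suitable orientations of the faces.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{th:linear}, it suffices to check that the relations hold with these signs. By Proposition \ref{prop:two}, the tubings $x,y,z$ yield the same exterior products $\hat x,\hat y,\hat z$ of tubes of $\G$ on both sides of a relation. Put $r:=t_\G\setminus(s\cup t)$. The left side of either relation is
\[
\sgn(s,t\setminus s,r)\,(-1)^{|s|k(y)+|s\cup t|k(z)}\;\hat x\wedge\hat y\wedge\hat z.
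\]
If $s\subsetneq t$, the definition gives the same expression for $(x\circ_sy)\circ_tz$. If $s$ and $t$ are far apart, exchanging $(s,x)$ with $(t,y)$ multiplies the expression by $-1$ raised to the power
\[
|s||t|+\bigl(|s|k(y)+|t|k(x)\bigr)+k(x)k(y).
\]
This exponent is congruent to $(|s|-k(x))(|t|-k(y))=\|x\|\|y\|$ modulo $2$.

(2) The first formula holds by our choice of $\{t_\G,t\}$. By Proposition \ref{prop:one}, adding a tube to $x\diamond_ty$ amounts to adding a tube either to $x$ or to $y$. Therefore
\[
\partial(x\wedge\tilde y)=\partial x\wedge\tilde y+(-1)^{k(x)}\,x\wedge\widetilde{\partial y}.
\]
The terms of $\partial y$ have $k(y)+1$ tubes. Passing to $\circ_t$ thus turns the sign $(-1)^{k(x)}$ into $(-1)^{k(x)+|t|}=(-1)^{\|x\|}$, which gives the second formula. Uniqueness holds because the $T_\G$ generate.

(3) In $\partial^2x$, the terms $u\wedge v\wedge x$ and $v\wedge u\wedge x$ cancel.

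For the last claim we use the theorem of \cite{CD}: $\mathcal K\G$ is a simple convex polytope of dimension $|t_\G|-1$, its facets are indexed by the proper tubes, and a family of facets has a common point exactly when its tubes are pairwise compatible. Orient $\mathcal K\G$, and let $\nu_u$ be the outward normal of the facet $u$. To $x=u_1\wedge\dots\wedge u_j\wedge t_\G$ assign the intersection of the facets $u_1,\dots,u_j$. Orient it so that $\nu_{u_j},\dots,\nu_{u_1}$, followed by its orientation, give the orientation of $\mathcal K\G$. This rule is alternating in the $u_i$.

The facets of the face $x$ correspond to the terms $u\wedge x$ of $\partial x$. Inside $x$, the outward normal of $u\wedge x$ is $\nu_u$ modulo the span of the $\nu_{u_i}$. So $u\wedge x$ carries the boundary orientation, with the outward normal placed first, and $\partial x$ is the cellular boundary of $x$.
\end{proof}

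\begin{thebibliography}{BMO}

\bibitem[BMO]{BMO} M. Batanin, M. Markl and J. Obradovi\'c, \emph{Minimal models for graph-related (hyper)operads}, arXiv:2002.06640.

\bibitem[CD]{CD} M. Carr and S. Devadoss, \emph{Coxeter complexes and graph-associahedra}, Topology Appl. 153 (2006), 2155--2168.

\bibitem[Co]{Co} B. Coron, \emph{Matroids, Feynman categories, and Koszul duality}, arXiv:2211.12370.

\bibitem[DKL]{DKL} V. Dotsenko, A. Keilthy and D. Lyskov, \emph{Reconnectads}, Algebr. Comb. 7 (2024), 801--842.

\bibitem[FR]{FR} S. Forcey and M. Ronco, \emph{Algebraic structures on graph associahedra}, arXiv:1910.00670. Journal version: J. Lond. Math. Soc. (2022), doi:10.1112/jlms.12596.

\bibitem[GK]{GK} E. Getzler and M. Kapranov, \emph{Modular operads}, Compositio Math. 110 (1998), 65--126.

\bibitem[LR]{LR} J.-L. Loday and M. Ronco, \emph{Permutads}, J. Combin. Theory Ser. A 120 (2013), 340--365.

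\bibitem[LV]{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Ma]{Ma} M. Markl, \emph{Permutads via operadic categories, and the hidden associahedron}, arXiv:1903.09192.

\bibitem[Ze]{Ze} A. Zelevinsky, \emph{Nested complexes and their polyhedral realizations}, Pure Appl. Math. Q. 2 (2006), 655--671.

\end{thebibliography}

\end{document}
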